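\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand\Cpx{{\mathbf C}}
\newcommand\Reals{{\mathbf R}}
\newcommand\Ints{{\mathbf Z}}
\newcommand\Eb{{\mathbb E}}
\newcommand\Ec{{\mathcal E}}
\newcommand\Fc{{\mathcal F}}
\newcommand\Mc{{\mathcal M}}
\newcommand\eps{\epsilon}
\newcommand\tr{\operatorname{tr}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\rank{\operatorname{rank}}
\newcommand\spr{\operatorname{spr}}

\begin{document}

\title[Eigenvalues of random Vandermonde matrices]{Asymptotic eigenvalue distribution of some random Vandermonde matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
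The normalized square Vandermonde matrix with independent nodes, uniform on the unit circle, is known to converge in expected $*$-moments to a $C[0,1]$-valued R-diagonal element $X$.
We prove that this convergence is almost sure and that it extends to the eigenvalues, whose empirical distribution converges almost surely to the Brown measure of $X$.
The spectral radius tends to $1$.
The limiting singular value distribution gives mass of order $1/\log(1/r)$ to $[0,r]$, and so has no atom at zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $\zeta_1,\ldots,\zeta_N$ be independent and uniform on the unit circle, and let $X_N=(N^{-1/2}\zeta_i^j)_{i,j=1}^N$.
Ryan and Debbah found the limiting moments of $X_N^*X_N$ in~\cite{RD09}, and treated almost sure convergence of alternating moments in~\cite{RD11}.
Tucci and Whiting~\cite{TW11} proved that the singular values of $X_N$ have a limiting distribution, with unbounded support.
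In~\cite{TW14} they showed that the least singular value is exponentially small in $\sqrt N$.
They also asked whether the limiting distribution has an atom at zero, and gave numerical evidence that it does not.

Boedihardjo and Dykema~\cite{BD} determined all the limiting $*$-moments.
Let $B=C[0,1]$, let $\tau$ be Lebesgue integration on $B$, and put $D_N(b)=\diag(b(\frac1N),\ldots,b(\frac NN))$.
For a noncommutative polynomial $P\in B\langle X,X^*\rangle$, let $P_N$ be the matrix obtained by substituting $X_N$ for $X$ and $D_N(b)$ for each $b\in B$.
The main theorem of~\cite{BD} says that
\begin{equation}\label{eq:BD}
\lim_{N\to\infty}\Eb\circ\tr(P_N)=\tau\circ\Ec(P),
\end{equation}
where $\Ec:B\langle X,X^*\rangle\to B$ is an explicit conditional expectation for which $X$ is $B$-valued R-diagonal.
That is, the only $B$-valued free cumulants of $X$ that can be nonzero are those of even length that alternate between $X$ and $X^*$ (see~\cite{SS}).
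This result motivated the work~\cite{ACDGM} on freeness over the diagonal for permutation invariant matrices.

None of these results determines the eigenvalues of $X_N$, since eigenvalues of nonnormal matrices are not continuous in the $*$-distribution (see~\cite{BC}).
Convergence of eigenvalues to the Brown measure was recently proved for all polynomials in GUE matrices by Collins, Kitagawa, Miyagawa, Yuan and Zhong~\cite{CKMYZ}, and for polynomials in Wigner matrices with bounded densities by Han~\cite{Han}.
Those proofs use the independence of the entries, whereas an entire row of $X_N$ is a function of one real random variable.
We know of no earlier limit theorem for the eigenvalues of $X_N$.

In this paper we strengthen~\eqref{eq:BD} to almost sure convergence of both the $*$-moments and the eigenvalue distribution.
More precisely, Theorem~\ref{thm:main} states that, almost surely, $\tr(P_N)\to\tau\circ\Ec(P)$ and
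\[
\mu_{X_N}\longrightarrow\mu_X\quad\text{weakly},
\]
where $\mu_{X_N}$ is the empirical eigenvalue distribution and $\mu_X$ is the Brown measure of $X$.
The same holds for $aX+b$ in place of $X$, for any $a,b\in B$ with $a$ invertible.
We then show that $\mu_X$ is rotation invariant and has no atoms, that it is not the circular law, and that the spectral radius of $X_N$ tends to $1$ almost surely.
We also answer the question of Tucci and Whiting: the limiting singular value distribution gives $[0,r]$ a mass comparable to $1/\log(1/r)$ as $r\to0$.
We do not treat the eigenvalues of $P_N$ for arbitrary $P$, and we have no closed formula for $\mu_X$.

Since $X$ is unbounded, we use the Brown measure as extended by Haagerup and Schultz~\cite[Section 2]{HS}.

\begin{defi}\label{def:Brown}
Let $\Mc$ be a von Neumann algebra with a faithful normal tracial state $\phi$, and let $Y\in\bigcap_{p<\infty}L^p(\Mc,\phi)$.
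Write $\nu_Y$ for the distribution of $|Y|$, and set
\[
U_Y(z)=\int\log s\,d\nu_{Y-z}(s),\qquad z\in\Cpx.
\]
The {\em Brown measure} $\mu_Y$ is the unique probability measure with $\int\log^+|w|\,d\mu_Y(w)<\infty$ and $U_Y(z)=\int\log|z-w|\,d\mu_Y(w)$ for all $z$.
\end{defi}

Thus $U_Y$ is locally integrable and its Laplacian is $2\pi\mu_Y$.
For a matrix $Y$, the measures $\nu_Y$ and $\mu_Y$ are the empirical distributions of the singular values and of the eigenvalues.

We follow Girko's method of Hermitization, so the main task is to bound the number of small singular values of $X_N-z$ for $z\ne0$.
The argument runs as follows.
Delete a few rows, and regard the vectors in the kernel of the rest as trigonometric polynomials.
If a new row is likely to lie close to the span of the old ones, then these polynomials are almost constant on some arcs.
Because $z\ne0$, this constrains both the coefficients and the values of the polynomials, and an uncertainty principle shows that many rows are redundant.
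Redundancy forces the polynomials to be almost constant on further arcs.
Eventually the arcs cover nearly the whole circle, which is impossible.
This is close in spirit to the no-gaps delocalization of Rudelson and Vershynin~\cite{RV}, though the proof is different.

\smallskip\noindent
{\bf Contents:}
Section~\ref{sec:small} contains the estimate on small singular values, which is uniform in $N$.
In Section~\ref{sec:Brown} we realize $X$ as an operator and prove the main theorem.
In Section~\ref{sec:calcs} we find the limit of the spectral radius and study $\nu_X$ and $\mu_X$ near zero.

\smallskip\noindent
{\bf Notation:}
We write $\Tr$ for the trace of a matrix, $\tr=N^{-1}\Tr$, and $\spr$ for the spectral radius.
We let $[N]=\{1,\ldots,N\}$.
The symbol $|E|$ is the cardinality of a finite set or the Lebesgue measure of a set of angles, and $1_E$ is the operator of multiplication by the indicator function of $E$.
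The letters $c$ and $C$ denote positive constants that may change from line to line and never depend on $N$.
Matrices of different sizes may be coupled in any way.

\section{Small singular values of shifted Vandermonde matrices}
\label{sec:small}

The goal of this section is the following estimate.

\begin{prop}\label{prop:small}
For every $K\ge1$ there is a constant $C_K$ with the following property.
Let $N\ge1$ and $u\ge1$, and let $D=\diag(z_1,\ldots,z_N)$ be deterministic with $e^{-u}\le|z_k|\le e^u$ for all $k$.
Then
\[
\Eb\,\nu_{X_N-D}\big([0,e^{-tu}]\big)\le C_Kt^{-K}\qquad(t>0).
\]
\end{prop}

For $D=0$ no such bound holds with $K>1$, by Proposition~\ref{prop:edge} below.

Write $\zeta_k=e^{2\pi i\theta_k/N}$, so that the {\em nodes} $\theta_k$ are uniform on the circle $\Reals/N\Ints$ of length $N$.
Complements of sets of angles are taken in this circle.
Consider the row vectors
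\[
x(\theta)=N^{-1/2}\big(e^{2\pi ij\theta/N}\big)_{j=1}^N,\qquad r_k(\theta)=x(\theta)-z_ke_k^*,\qquad r_k=r_k(\theta_k),
\]
where $e_1,\ldots,e_N$ is the standard basis of $\Cpx^N$.
The $r_k$ are the rows of $X_N-D$.
The formula $\Fc v(\theta)=x(\theta)v$ defines an isometry $\Fc:\Cpx^N\to L^2(\Reals/N\Ints)$, and every $\Fc v$ has mean zero.

We start with three deterministic lemmas.
The first is a local inequality of Remez type.

\begin{lemma}\label{lem:Remez}
For each $\gamma\in(0,1)$ there is $C_\gamma$ such that the following holds.
Let $I$ be an arc of length $\ell\ge1$, let $v$ be a unit vector, and let $w\in\Cpx$ and $0<\kappa\le1$.
Suppose that $|\Fc v-w|\le e^{-s}$ on a subset of $I$ of measure at least $\kappa\ell$.
If $s':=(\kappa/6)^\gamma s\ge C_\gamma\ell$, then $|\Fc v(\theta)-\Fc v(\theta')|\le e^{-s'}$ for all $\theta,\theta'\in I$.
\end{lemma}
\begin{proof}
Lift $I$ to a closed real interval and put $g=\Fc v-w$.
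By the Cauchy--Schwarz inequality, $|g^{(m)}|\le(2\pi)^m$ for $m\ge1$.
Take
\[
m=\left\lfloor\frac{s}{\gamma^{-1}+\log(2e/\kappa)}\right\rfloor.
\]
Since $1+\gamma\log(2e/\kappa)\le(2e/\kappa)^\gamma$, we have $(m+1)/\gamma\ge(3/e)^\gamma s'$.
So, if $C_\gamma$ is large enough, then $m/\gamma\ge s'+\log4$ and $m\ge2\pi e^{1+1/\gamma}\ell$.

Choose $y_1<\cdots<y_m$ in $I$, with consecutive gaps at least $\kappa\ell/m$, at which $|g|\le e^{-s}$.
On $I$, the moduli of the Lagrange basis polynomials for these points have sum at most
\[
\sum_{a=1}^m\frac{(m/\kappa)^{m-1}}{(a-1)!\,(m-a)!}=\frac{(2m/\kappa)^{m-1}}{(m-1)!}\le(2e/\kappa)^m.
\]
The interpolation error is at most $(2\pi\ell)^m/m!$.
Hence
\[
\sup_I|g|\le(2e/\kappa)^me^{-s}+(2\pi e\ell/m)^m\le2e^{-m/\gamma}\le\tfrac12e^{-s'}.\qedhere
\]
\end{proof}

The second is a counting form of the uncertainty principle, proved by the usual trace argument (compare~\cite{DS}).

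\begin{lemma}\label{lem:UP}
Let $T\subseteq[N]$, let $\Omega$ be a set of angles with $|\Omega^c|=\alpha N$, and let $0<p\le\frac18$.
Then $1_T+\Fc^*1_\Omega\Fc$ has at most $(\alpha+8p)(N-|T|)$ eigenvalues in $[0,p]$.
\end{lemma}
\begin{proof}
Let $V$ be the spectral subspace for $[0,p]$.
For a unit vector $v\in V$ put $w=v-1_Tv$.
Then $\|w\|^2\ge1-p$ and
\[
\|1_\Omega\Fc w\|^2\le2\|1_\Omega\Fc v\|^2+2\|1_Tv\|^2\le2p,
\]
so $\|1_{\Omega^c}\Fc w\|^2\ge(1-4p)\|w\|^2$.
It follows that the compression of $\Fc^*1_{\Omega^c}\Fc$ to the coordinates outside $T$ has at least $\dim V$ eigenvalues in $[1-4p,1]$.
This compression is positive and all its diagonal entries equal $\alpha$.
Therefore $(1-4p)\dim V\le\alpha(N-|T|)$.
\end{proof}

The third finds redundant vectors in a family by maximizing a volume, a familiar device in subset selection (see~\cite{AB}).

\begin{lemma}\label{lem:select}
Let $H_\circ$ be a positive definite matrix, let $\Pi$ be an orthogonal projection commuting with $H_\circ$, and let $(y_k)_{k\in S}$ be row vectors.
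For each $1\le j\le|S|$ there is $J\subseteq S$ with $|J|=j$ such that $H=H_\circ+\sum_{i\in S\setminus J}y_i^*y_i$ satisfies, for all $k\in J$,
\[
\frac{y_kH^{-1}y_k^*}{1+y_kH^{-1}y_k^*}\le\frac1{|S|-j+1}\Big(\rank\Pi+\sum_{i\in S}y_i(1-\Pi)H_\circ^{-1}y_i^*\Big).
\]
\end{lemma}
\begin{proof}
Choose $J$ to maximize $\det H$.
Fix $k\in J$ and put $S'=(S\setminus J)\cup\{k\}$ and $G=H+y_k^*y_k$.
The left-hand side of the inequality equals $y_kG^{-1}y_k^*$.
Since $\det(G-y_i^*y_i)=(1-y_iG^{-1}y_i^*)\det G$, maximality shows that $k$ minimizes $y_iG^{-1}y_i^*$ over $i\in S'$.
With $Z=H_\circ^{-1/2}\big(\sum_{i\in S'}y_i^*y_i\big)H_\circ^{-1/2}$, we have
\[
\sum_{i\in S'}y_iG^{-1}y_i^*=\Tr\big(Z(1+Z)^{-1}\big)\le\Tr\Pi+\Tr\big((1-\Pi)Z\big).
\]
Dividing by $|S'|$ gives the result.
\end{proof}

We now fix notation for the next four lemmas.
Let $0<\eps<1$.
We assume that $0<p\le p_0$, where $p_0$ is sufficiently small and depends only on $\eps$.
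Constants implied by $O(\cdot)$ are absolute.
Put
\[
\lambda=\log(1/p),\qquad s_0=up^{-\eps},\qquad s_*=up^{-\eps/2},\qquad d=\lfloor pN\rfloor+1.
\]
Fix $R\subseteq[N]$ with $|R|=N-d$, and let
\[
W_0=\{v\in\Cpx^N: r_kv=0\text{ for all }k\in R\}.
\]
Then $\dim W_0\ge d>pN$.

Divide the circle into $M=\lceil N/\lambda^2\rceil$ half-open arcs of equal length $\ell$, called {\em cells}.
Then $1\le\ell\le\lambda^2$, and $\ell\ge\lambda^2/2$ if $M\ge2$.
A union of cells $\Omega$ is {\em admissible} if
\[
h=h(\Omega):=\min(|\Omega|,|\Omega^c|)\ge\lambda pN.
\]
In that case
\begin{equation}\label{eq:sizes}
h\ge\ell\ge\lambda^2/2,\qquad pN\le h/\lambda,\qquad d\le2h/\lambda.
\end{equation}

An admissible $\Omega$ has at most $h/\ell$ components.
We may therefore cut it, in a fixed deterministic way, into at most $h/\ell+pN/\ell\le4h/\lambda^2$ arcs, called {\em pieces}, each made of at most $\lceil1/p\rceil$ cells.
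Attach to $\Omega$ the quantities
\[
\alpha=|\Omega^c|/N,\qquad T=\{k\in R:\theta_k\in\Omega\},\qquad n=|R\setminus T|,
\]
and the positive semidefinite matrix $Q$ given by
\begin{equation}\label{eq:Q}
\langle Qv,v\rangle=\sum_{I}\bigg(\min_{w\in\Cpx}\sum_{k\in T:\,\theta_k\in I}|v_k-w/z_k|^2+\min_{w\in\Cpx}\int_I|\Fc v-w|^2\bigg),
\end{equation}
where $I$ runs over the pieces.
Each minimum is the squared distance to a subspace of dimension at most one.
So $Q$ differs from $1_T+\Fc^*1_\Omega\Fc$ by a matrix of rank at most $8h/\lambda^2$.
By Lemma~\ref{lem:UP}, the spectral projection $\Pi$ of $Q$ for $[0,p]$ satisfies
\begin{equation}\label{eq:rank}
\rank\Pi\le(\alpha+8p)(n+d)+8h/\lambda^2.
\end{equation}
Finally, for $J\subseteq R\setminus T$ and $k\in J$, set
\begin{gather*}
H_\circ=e^{2u}p^{-2}(Q+e^{-2s_0}),\qquad H_J=H_\circ+\sum_{i\in R\setminus(T\cup J)}r_i^*r_i,\\
E_{J,k}=\{\theta\in\Omega^c: r_k(\theta)H_J^{-1}r_k(\theta)^*\le1/p\}.
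\end{gather*}

The next lemma is the only place where we use the randomness of the nodes indexed by $R$.
Its union bound over $J$ is the sample compression argument of learning theory~\cite{FW}.

\begin{lemma}\label{lem:event}
There is an event $\mathcal G$ of probability at least $1-p$, depending only on $(\theta_k)_{k\in R}$, on which every admissible $\Omega$ satisfies
\begin{equation}\label{eq:count}
\tfrac12|\Omega^c|\le n\le2|\Omega^c|
\end{equation}
and has $|E_{J,k}|>h/200$ for some $J\subseteq R\setminus T$ and $k\in J$.
\end{lemma}
\begin{proof}
Fix an admissible $\Omega$.
The variable $n$ is binomial with mean $(1-d/N)|\Omega^c|$, and $d/N\le1/\lambda$.
By Chernoff's bound, \eqref{eq:count} fails with probability at most $2e^{-ch}$, where $c$ is absolute.

Suppose that~\eqref{eq:count} holds, and put $\beta=1-\alpha\ge\lambda p$.
Then $\alpha+8p\le1-\beta/2$ and $\beta n/2\ge\alpha\beta N/4\ge h/8$.
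So~\eqref{eq:sizes} and~\eqref{eq:rank} give $\rank\Pi\le n-h/8+O(h/\lambda)$.
Moreover, $\|r_i\|\le2e^u$ and $(1-\Pi)H_\circ^{-1}\le e^{-2u}p$.
Hence
\[
\rank\Pi+\sum_{i\in R\setminus T}r_i(1-\Pi)H_\circ^{-1}r_i^*\le\rank\Pi+4pN\le n-h/10.
\]
Apply Lemma~\ref{lem:select} with $S=R\setminus T$ and $j=\lceil h/20\rceil\le n$.
Since
\[
\frac{n-h/10}{n-h/20}\le1-\frac h{20N}\le1-p,
\]
we obtain $J\subseteq R\setminus T$ with $|J|=j$ such that $\theta_k\in E_{J,k}$ for every $k\in J$.

Now let $J\subseteq R$ be any fixed set of size $j$, and condition on the nodes indexed by $R\setminus J$.
On the event $J\cap T=\emptyset$, the objects $T$, $Q$, $H_J$ and $E_{J,k}$ are functions of these nodes alone.
Thus the probability that $J\cap T=\emptyset$ and that every $k\in J$ satisfies both $\theta_k\in E_{J,k}$ and $|E_{J,k}|\le h/200$ is at most $(h/(200N))^j$.
Summing over $J$ gives at most
\[
\binom Nj\Big(\frac h{200N}\Big)^j\le(e/10)^j\le e^{-h/20}.
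\]
So the conclusion fails for the given $\Omega$ with probability at most $3e^{-ch}$, after decreasing $c$ if necessary.

For $i\ge1$, the number of admissible sets with $h=i\ell$ is at most
\[
2\binom Mi\le2(eN/h)^i\le2e^{\lambda i}\le2e^{2h/\lambda}.
\]
If there is any admissible set, then $\ell\ge\lambda^2/2$, and the total probability of failure is at most $6\sum_{i\ge1}e^{-(c-2/\lambda)i\ell}\le p$.
\end{proof}

We say that a subspace $W\subseteq W_0$ is {\em $s$-flat} on a union of cells $\Omega$ if
\[
|\Fc v(\theta)-\Fc v(\theta')|\le e^{-s}\|v\|
\]
whenever $v\in W$ and $\theta,\theta'$ belong to the same cell of $\Omega$.

\begin{lemma}\label{lem:flat}
If $W$ is $s$-flat on an admissible $\Omega$, then $W$ has a subspace $W'$ of codimension at most $p^2N$ such that
\[
\langle Qv,v\rangle\le p^{-5}e^{2u-2s}\|v\|^2\qquad(v\in W').
\]
\end{lemma}
\begin{proof}
Let $(v^{(a)})$ be an orthonormal basis of $W$.
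If $\theta$ and $\theta'$ lie in one piece, then the linear functional $v\mapsto\Fc v(\theta)-\Fc v(\theta')$ has norm at most $2p^{-1}e^{-s}$ on $W$.
That is,
\[
\sum_a|\Fc v^{(a)}(\theta)-\Fc v^{(a)}(\theta')|^2\le4p^{-2}e^{-2s}.
\]
Pick a point $\theta_I$ in each piece $I$, and take $w=\Fc v(\theta_I)$ in both minima in~\eqref{eq:Q}.
For $v\in W_0$ and $k\in T$ we have $v_k=\Fc v(\theta_k)/z_k$.
Therefore
\[
\sum_a\langle Qv^{(a)},v^{(a)}\rangle\le4p^{-2}e^{-2s}(Ne^{2u}+N)\le p^{-3}Ne^{2u-2s}.
\]
So the compression of $Q$ to $W$ has at most $p^2N$ eigenvalues above $p^{-5}e^{2u-2s}$.
\end{proof}

Fix an absolute constant $A\ge1$ such that
\begin{equation}\label{eq:A}
\frac{12}\kappa\le\Big(1+\frac1{400\sqrt\kappa}\Big)^A\qquad(0<\kappa\le1),
\end{equation}
and put $\gamma=\eps/(4A+12)$.
We next show that flatness spreads.

\begin{lemma}\label{lem:spread}
Assume that $\mathcal G$ holds and that $W$ is $s$-flat on an admissible $\Omega$, where $s_*\le s\le s_0$.
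Then there are $\kappa\in[p^2,1]$, a union of cells $\Omega'\subseteq\Omega^c$ with $|\Omega'|\ge h/(400\sqrt\kappa)$, and a subspace $W'\subseteq W$ of codimension at most $p^2N$ that is $(\kappa/12)^\gamma s$-flat on $\Omega\cup\Omega'$.
\end{lemma}
\begin{proof}
Take $E=E_{J,k}$ from Lemma~\ref{lem:event} and $W'$ from Lemma~\ref{lem:flat}.
Let $v\in W'$ be a unit vector.
Since $r_iv=0$ for $i\in R$, we have
\[
\langle H_Jv,v\rangle=\langle H_\circ v,v\rangle\le2p^{-7}e^{4u-2s}.
\]
For $\theta\in E$, the Cauchy--Schwarz inequality gives $|r_k(\theta)v|^2\le p^{-1}\langle H_Jv,v\rangle$.
Using $s\ge s_*$, we get
\begin{equation}\label{eq:onE}
|\Fc v(\theta)-z_kv_k|\le e^{-s+2u+5\lambda}\le\exp(-2^{-\gamma}s)\qquad(\theta\in E).
\end{equation}
For $0<\kappa\le1$, let $\Omega_\kappa\subseteq\Omega^c$ be the union of the cells that meet $E$ in measure at least $\kappa\ell$.
Then
\[
\int_0^1|\Omega_\kappa|\,d\kappa=|E|>\frac h{200}=\int_0^1\frac{h}{400\sqrt\kappa}\,d\kappa.
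\]
So some $\Omega'=\Omega_\kappa$ has the required measure.
As $|\Omega'|\le N$ and $h\ge\lambda pN$, this $\kappa$ is at least $p^2$.
Thus
\[
(\kappa/12)^\gamma s\ge p^{3\gamma}s_*\ge p^{-\eps/4}\ge C_\gamma\ell,
\]
and Lemma~\ref{lem:Remez} applies to~\eqref{eq:onE} on every cell of $\Omega'$.
Flatness on $\Omega$ is inherited from $W$.
\end{proof}

\begin{lemma}\label{lem:dist}
Let $k_0\in[N]\setminus R$.
The probability that $r_{k_0}$ lies within distance $e^{-s_0}$ of the span of $\{r_k:k\in R\}$ is at most $\sqrt p$.
\end{lemma}
\begin{proof}
The event in question is $\theta_{k_0}\in E_0$, where
\[
E_0=\{\theta:|r_{k_0}(\theta)v|\le e^{-s_0}\text{ for all unit vectors }v\in W_0\}.
\]
Both $E_0$ and $\mathcal G$ are independent of $\theta_{k_0}$, and $p+2\lambda p\le\sqrt p$.
So it is enough to show that $|E_0|<2\lambda pN$ on $\mathcal G$.
Suppose instead that $\mathcal G$ holds and $|E_0|\ge2\lambda pN$.

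Let $\Omega$ be the union of the cells that meet $E_0$ in measure at least $p\ell$.
Then $|\Omega|\ge|E_0|-pN\ge\lambda pN$.
By Lemma~\ref{lem:Remez}, the space $W=W_0$ is $s$-flat on $\Omega$ with $s=p^{2\gamma}s_0$.

As long as $\Omega$ is admissible, use Lemma~\ref{lem:spread} to replace $(\Omega,W,s)$ by
\[
\big(\Omega\cup\Omega',\,W',\,(\kappa/12)^\gamma s\big).
\]
We must check that $s$ never falls below $s_*$.
For admissible sets, the ratio $|\Omega|/|\Omega^c|$ lies in $[p,1/p]$.
A step that ends at an admissible set multiplies this ratio by at least
\[
1+|\Omega'|/h\ge1+1/(400\sqrt\kappa).
\]
By~\eqref{eq:A}, the product of the numbers $\kappa/12$ over all such steps is at least $p^{2A}$.
A final step, ending at a set that is not admissible, has $\kappa/12\ge p^3$.
So at every stage
\[
s\ge p^{(2A+5)\gamma}s_0\ge s_*.
\]
The same growth of the ratio shows that there are $O(\lambda)$ steps, each of which loses at most $p^2N$ dimensions.
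We therefore arrive at a union of cells $\Omega$ and a subspace $W$ such that
\[
|\Omega^c|<\lambda pN,\qquad\dim W>pN/2,\qquad W\text{ is $s_*$-flat on }\Omega.
\]

\smallskip\noindent
{\em Case 1: $\lambda pN\le\ell$.}
Then $\Omega$ is the whole circle and $N\le\lambda/p$.
For a unit vector $v\in W$, the function $\Fc v$ has mean zero and oscillation at most $Ne^{-s_*}$.
Hence $1=\|\Fc v\|^2\le N^3e^{-2s_*}<1$, a contradiction.

\smallskip\noindent
{\em Case 2: $\lambda pN>\ell$.}
Remove cells from $\Omega$ until $\lambda pN\le|\Omega^c|\le2\lambda pN$.
The new $\Omega$ is admissible, with $h=|\Omega^c|$.
By~\eqref{eq:sizes}, \eqref{eq:rank} and~\eqref{eq:count},
\[
\rank\Pi=O(\lambda^2p+\lambda^{-1})\,pN<pN/4.
\]
But Lemma~\ref{lem:flat} provides a subspace of dimension greater than $pN/4$ on which $\langle Qv,v\rangle\le p^{-5}e^{2u-2s_*}\|v\|^2\le p\|v\|^2$.
This contradicts the min-max principle.
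\end{proof}

We pass from distances to singular values by the negative second moment identity, as Tao and Vu do in~\cite{TV}.
For a matrix with linearly independent rows, it says that the sum of the inverse squares of the singular values equals $\sum_k\delta_k^{-2}$, where $\delta_k$ is the distance from the $k$-th row to the span of the others.

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Take $\eps=1/(2K)$ and $p\le p_0$.
Delete the last $d-1\le pN$ rows of $X_N-D$.
Call a remaining row {\em bad} if it is within distance $e^{-s_0}$ of the span of the other $N-d$ remaining rows.
By Lemma~\ref{lem:dist}, the expected number of bad rows is at most $\sqrt p\,N$.
Delete these as well.
The inverse squares of the singular values of the resulting matrix have sum at most $Ne^{2s_0}$, so at most $pN$ of those singular values lie in $[0,\sqrt p\,e^{-s_0}]$.
Since $\sqrt p\ge e^{-s_0}$, interlacing yields
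\[
\Eb\,\nu_{X_N-D}\big([0,e^{-2s_0}]\big)\le2p+\sqrt p\le3\sqrt p.
\]
With $t=2p^{-\eps}$ we have $2s_0=tu$ and $\sqrt p=(t/2)^{-K}$.
This proves the estimate for $t\ge2p_0^{-\eps}$.
Increasing $C_K$ covers the remaining values of $t$.
\end{proof}

\section{Convergence to the Brown measure}
\label{sec:Brown}

We first give $X$ a meaning as an operator.
The moment $\tau\circ\Ec((X^*X)^k)$ is a sum, over the partitions of $[k]$, of volumes that are at most $1$ (see~\cite{RD09} or~\cite[Section 2]{BD}).
Thus
\begin{equation}\label{eq:Bell}
\tau\circ\Ec\big((X^*X)^k\big)\le k^k.
\end{equation}

\begin{lemma}\label{lem:model}
There is a tracial von Neumann algebra $(\Mc,\phi)$ containing $B$, with an element $X\in\bigcap_{p<\infty}L^p(\Mc,\phi)$, such that $\phi(P)=\tau\circ\Ec(P)$ for all $P\in B\langle X,X^*\rangle$.
If $Y=aX+b$ with $a,b\in B$, then $\nu_{Y-z}$ and $\mu_Y$ do not depend on the choice of this realization, and $\Eb\,\nu_{Y_N-z}\to\nu_{Y-z}$ weakly for every $z\in\Cpx$.
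\end{lemma}
\begin{proof}
Let $(\Mc,\phi)$ be a tracial ultraproduct of the algebras of bounded $N\times N$ random matrices with traces $\Eb\circ\tr$, and embed $B$ by $b\mapsto(D_N(b))_N$.
For each $m$, the truncations $X_N1_{[0,m]}(|X_N|)$ define an element $X^{(m)}$ of $\Mc$.
By~\eqref{eq:BD}, the sequence $X_N$ is bounded in every $L^p$ with $p<\infty$.
So the truncations approximate $X_N$ in each such $L^p$, uniformly in $N$.
Hence $X^{(m)}$ converges in all these spaces to an element $X$, and H\"older's inequality and~\eqref{eq:BD} identify its moments.

By~\eqref{eq:Bell}, $\|Y-z\|_{2k}\le\|a\|\sqrt k+\|b-z\|$.
Carleman's criterion shows that the symmetrization of $\nu_{Y-z}$ is determined by its moments.
The remaining assertions follow from the method of moments and Definition~\ref{def:Brown}.
\end{proof}

\begin{lemma}\label{lem:conc}
For every $P\in B\langle X,X^*\rangle$, we have $\Eb|\tr P_N-\Eb\circ\tr P_N|^4\le CN^{-3/2}$.
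\end{lemma}
\begin{proof}
Let $m\ge1$ bound the degree of $P$.
Resampling one node changes $X_N$ by a matrix of trace norm at most $2$, and so changes $\Tr P_N$ by at most $C(2+\|X_N\|)^m$.
By~\eqref{eq:BD},
\[
\Eb\|X_N\|^{4m}\le\big(\Eb\Tr (X_N^*X_N)^{4m}\big)^{1/2}\le C\sqrt N.
\]
Thus, when the nodes are revealed one at a time, the $N$ martingale differences of $\Tr P_N$ have fourth moments at most $C\sqrt N$.
Burkholder's inequality gives $\Eb|\Tr P_N-\Eb\Tr P_N|^4\le CN^{5/2}$.
\end{proof}

\begin{lemma}\label{lem:integrated}
Let $Y=aX+b$, where $a,b\in B$ and $a$ is invertible, and let $\mathbf D\subset\Cpx$ be a disc.
Then
\[
\int_{\mathbf D}\Eb\,\nu_{Y_N-z}\big([0,e^{-t}]\big)\,d^2z\le Ct^{-9}\qquad(t\ge1).
\]
\end{lemma}
\begin{proof}
We may assume that $t$ is large.
We have $Y_N-z=D_N(a)(X_N-D)$, where $D$ has diagonal entries $z_k=(z-b(k/N))/a(k/N)$.
Then $\|a^{-1}\|\le e^{t/2}$, and $|z_k|\le e^{\sqrt t}$ for $z\in\mathbf D$.
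Let $m(z)$ be the number of $k$ with $|z_k|<e^{-\sqrt t}$.
Replacing these entries by $1$ changes $D$ by a matrix of rank at most $m(z)$.
Proposition~\ref{prop:small}, with $u=\sqrt t$ and $K=18$, now gives
\[
\Eb\,\nu_{Y_N-z}\big([0,e^{-t}]\big)\le\Eb\,\nu_{X_N-D}\big([0,e^{-t/2}]\big)\le Ct^{-9}+m(z)/N.
\]
Finally, $\int m(z)\,d^2z\le\pi N\|a\|^2e^{-2\sqrt t}$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $X$ be the $C[0,1]$-valued R-diagonal element of~\eqref{eq:BD}, realized as in Lemma~\ref{lem:model}.
\begin{enumerate}
\item[(i)] For every $P\in B\langle X,X^*\rangle$, almost surely $\tr(P_N)\to\tau\circ\Ec(P)$.
\item[(ii)] Let $a,b\in C[0,1]$, with $a$ nowhere zero.
Almost surely, the empirical eigenvalue distribution of $D_N(a)X_N+D_N(b)$ converges weakly to the Brown measure of $aX+b$.
In particular, $\mu_{X_N}\to\mu_X$ weakly, almost surely.
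\end{enumerate}
\end{thm}
\begin{proof}
Part (i) follows from~\eqref{eq:BD}, Lemma~\ref{lem:conc} and the Borel--Cantelli lemma.

For (ii), let $Y=aX+b$.
It suffices to show that $U_{Y_N}\to U_Y$ in $L^1(\mathbf D)$ almost surely, for each disc $\mathbf D$.
Indeed, taking Laplacians then gives $\mu_{Y_N}\to\mu_Y$ as distributions, and hence weakly, because these are probability measures.

For $L\ge1$, define $U^L$ in the same way as $U$, with $\log\max(s,e^{-L})$ in place of $\log s$.
Then
\[
U^L_{Y_N}(z)-U_{Y_N}(z)=\int_L^\infty\nu_{Y_N-z}\big([0,e^{-t}]\big)\,dt,
\]
so Lemma~\ref{lem:integrated} gives
\begin{equation}\label{eq:trunc}
\Eb\,\|U^L_{Y_N}-U_{Y_N}\|_{L^1(\mathbf D)}\le CL^{-8}.
\end{equation}
Take $L=N^{1/4}$ and write
\[
U_{Y_N}-U_Y=\big(U_{Y_N}-U^L_{Y_N}\big)+\big(U^L_{Y_N}-\Eb U^L_{Y_N}\big)+\big(\Eb U^L_{Y_N}-U_Y\big).
\]
The first term tends to $0$ in $L^1(\mathbf D)$ almost surely, since the bounds~\eqref{eq:trunc} are summable in $N$.

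For the second term, changing one node alters one row of $Y_N$, and so changes the distribution function of $\nu_{Y_N-z}$ by at most $1/N$.
Also $\|Y_N-z\|\le C\sqrt N$ for $z\in\mathbf D$.
Thus $U^L_{Y_N}(z)$ changes by at most $CN^{-3/4}$.
The bounded differences inequality gives
\[
\Eb|U^L_{Y_N}(z)-\Eb U^L_{Y_N}(z)|^8\le CN^{-2}\qquad(z\in\mathbf D).
\]
So the second term tends to $0$ in $L^8(\mathbf D)$ almost surely.

For the third term, fix $L_0\ge1$.
By~\eqref{eq:trunc}, once $L\ge L_0$ the functions $\Eb U^L_{Y_N}$ and $\Eb U^{L_0}_{Y_N}$ differ by at most $CL_0^{-8}$ in $L^1(\mathbf D)$.
The measures $\Eb\,\nu_{Y_N-z}$, $z\in\mathbf D$, have uniformly bounded second moments.
Hence Lemma~\ref{lem:model} shows that $\Eb U^{L_0}_{Y_N}\to U^{L_0}_Y$ pointwise and boundedly on $\mathbf D$.
As $L_0\to\infty$, the functions $U^{L_0}_Y$ decrease to the integrable function $U_Y$.
Therefore the third term also tends to $0$ in $L^1(\mathbf D)$.
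\end{proof}

\section{The spectral radius and the mass near zero}
\label{sec:calcs}

If $|\omega|=1$, then R-diagonality shows that $\omega X$ and $X$ have the same $*$-moments.
So $\mu_X$ is rotation invariant, and
\begin{equation}\label{eq:radial}
U_X(z)=\int\log\max(|z|,|w|)\,d\mu_X(w).
\end{equation}
By Lemma~\ref{lem:model}, Proposition~\ref{prop:small} passes to the limit: if $u\ge1$ and $e^{-u}\le|z|\le e^u$, then
\begin{equation}\label{eq:limitsmall}
\nu_{X-z}\big([0,e^{-tu}]\big)\le C_Kt^{-K}\qquad(t>0).
\end{equation}
For an operator $S$ affiliated with $\Mc$, let $n(S;s)=\nu_S((s,\infty))$.
We will use the standard inequalities (see~\cite{FK})
\begin{equation}\label{eq:snumbers}
\begin{gathered}
n(S_1+S_2;s_1+s_2)\le n(S_1;s_1)+n(S_2;s_2),\\
\nu_{1-S}\big([0,1-s)\big)\le n(S;s).
\end{gathered}
\end{equation}

Although $\|X_N\|\to\infty$, there are no outlying eigenvalues.
We prove this by taking the trace of a high power, a method used by Geman~\cite{G} for matrices with independent entries.

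\begin{lemma}\label{lem:power}
If $2k^4\le N$, then $\Eb\Tr\big(X_N^k(X_N^*)^k\big)\le2N$.
\end{lemma}
\begin{proof}
The expectation is $N^{-k}$ times the number of pairs of sequences $(i_0,\ldots,i_k)$ and $(j_0,\ldots,j_k)$ in $[N]$ with $i_0=j_0$, $i_k=j_k$ and
\[
\prod_{a=0}^{k-1}\zeta_{i_a}^{i_{a+1}}=\prod_{a=0}^{k-1}\zeta_{j_a}^{j_{a+1}}
\]
as formal monomials.
All exponents are positive, so $\{i_0,\ldots,i_{k-1}\}$ and $\{j_0,\ldots,j_{k-1}\}$ are the same set $S$.
There are at most $k^{2m}N^{k+1-m}$ sequences $i$ with $|S|=k-m$.

Fix one of them.
There are exactly $m$ times $a$ at which $j_a$ occurs again among $j_{a+1},\ldots,j_{k-1}$.
Specify these times and, for each, the value $j_{a+1}\in S$.
This can be done in at most $k^{2m}$ ways.
At any other time $a$, the value $j_{a+1}$ is determined by the earlier terms, because the total exponent of $\zeta_{j_a}$ is prescribed.
The expectation is therefore at most $N\sum_{m\ge0}(k^4/N)^m\le2N$.
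\end{proof}

\begin{prop}\label{prop:radius}
The smallest closed disc centered at $0$ that carries $\mu_X$ is the unit disc, and $\spr(X_N)\to1$ almost surely.
\end{prop}
\begin{proof}
Take $k=\lfloor(N/2)^{1/4}\rfloor$ in Lemma~\ref{lem:power}.
For $\delta>0$, the probability that $\spr(X_N)\ge1+\delta$ is at most $2N(1+\delta)^{-2k}$, which is summable.
So $\limsup\spr(X_N)\le1$ almost surely.
By Theorem~\ref{thm:main}, it remains to show that $\mu_X$ is not carried by a disc $\{|w|\le r\}$ with $0<r<1$.
Suppose that it is.

For $r\le\rho<1$, put $Z_{k,\rho}=(X/\rho)^k$.
We have
\[
1-Z_{k,\rho}=\prod_{\omega^k=1}(1-\omega X/\rho),\qquad
(1-Z_{k,\rho})^{-1}=\frac1k\sum_{\omega^k=1}(1-\omega X/\rho)^{-1},
\]
where the inverses exist as affiliated operators by~\eqref{eq:limitsmall}.
By~\eqref{eq:radial}, each factor satisfies $\phi(\log|1-\omega X/\rho|)=0$.
The Fuglede--Kadison determinant is multiplicative~\cite[Section 2]{HS}, so $\phi(\log|1-Z_{k,\rho}|)=0$.
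Hence
\begin{equation}\label{eq:balance}
\Lambda_k(\rho):=\phi\big(\log^+|1-Z_{k,\rho}|\big)=\int_0^\infty\nu_{1-Z_{k,\rho}}\big([0,e^{-t})\big)\,dt.
\end{equation}
The formula for the inverse, with~\eqref{eq:limitsmall} and~\eqref{eq:snumbers}, shows that the integrand is at most $Ckt^{-8}$.
Here and below, constants may depend on the radii but not on $k$.
So the range $t\ge k^{1/4}$ contributes $O(k^{-3/4})$, and $\Lambda_k(r)=O(k^{1/4})$.

Now fix $r<r'<\rho<1$ and put $\delta_k=(r'/\rho)^k$.
For large $k$, Markov's inequality gives
\[
n(Z_{k,\rho};\delta_k)=n\big(Z_{k,r};(r'/r)^k\big)\le\frac{\Lambda_k(r)}{\log((r'/r)^k-1)}=O(k^{-3/4}).
\]
By~\eqref{eq:snumbers}, the integrand in~\eqref{eq:balance} is then $O(k^{-3/4})$ whenever $t\ge-\log(1-\delta_k)$.
Therefore
\begin{equation}\label{eq:tozero}
\Lambda_k(\rho)\le-\log(1-\delta_k)+O(k^{-1/2})\longrightarrow0.
\end{equation}

On the other hand, by the last proposition of~\cite{BD}, the alternating cumulants of $X$ of length two are $b\mapsto\tau(b)1$ and those of length four vanish.
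The word $((X^*)^kX^k)^2$ has no alternating subsequence of length greater than four.
So only noncrossing pairings of letters $X$ with letters $X^*$ contribute to its trace, each with weight $1$.
The same applies to $(X^*)^kX^k$, and we get
\[
\phi(|X^k|^2)=1,\qquad\phi(|X^k|^4)=k+1.
\]
The Paley--Zygmund inequality gives $n(X^k;\frac12)\ge1/(2k+2)$.
Thus, for large $k$,
\[
\Lambda_k(\rho)\ge\frac{\log(\frac12\rho^{-k}-1)}{2k+2}\longrightarrow\frac12\log\frac1\rho>0,
\]
which contradicts~\eqref{eq:tozero}.
\end{proof}

The next result answers the question raised in~\cite{TW14}.
Its proof does not use Section~\ref{sec:small}.

\begin{prop}\label{prop:edge}
There are $c,C>0$ such that
\[
\frac cL\le\nu_X\big([0,e^{-L}]\big)\le\frac CL\qquad(L\ge1).
\]
In particular, $\nu_X$ has no atom at zero.
\end{prop}
\begin{proof}
Let $L\ge2$ and $\eta=e^{-L}$.
We will show, with an absolute constant in the error term, that
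\begin{equation}\label{eq:logdet}
\int\log(s^2+\eta^2)\,d\nu_X(s)=-2\log L+O(1).
\end{equation}
This is equivalent to $\int_0^L\nu_X([0,e^{-t}])\,dt=\log L+O(1)$.
The integrand here is nonincreasing in $t$.
Integrating it over $[L/2,L]$ gives the upper bound in the proposition, and integrating it over $[L,C_1L]$, for a large constant $C_1$, gives the lower bound.

The left-hand side of~\eqref{eq:logdet} is the limit of $N^{-1}\Eb\log\det(X_N^*X_N+\eta^2)$.
For points $\xi=(\xi_1,\ldots,\xi_N)$ on the unit circle, let $V(\xi)=(N^{-1/2}\xi_i^j)_{i,j=1}^N$, so that
\begin{equation}\label{eq:Vdet}
\log|\det V(\xi)|^2=\sum_{i\ne j}\log|\xi_i-\xi_j|-N\log N.
\end{equation}

\smallskip\noindent
{\em Lower bound.}
Let $N$ be a multiple of $m=\lceil L^2\rceil$, and divide the unit circle into $N/m$ equal arcs.
In each arc containing more than $m$ of the $\zeta_i$, keep the $m$ with the smallest indices.
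In each other arc, keep all the points and add independent uniform ones to bring the number to $m$.
The resulting configuration $\xi$ consists of $m$ independent uniform points in each arc.
The number $d$ of added points satisfies $\Eb d\le(N/m)\sqrt m\le N/L$.

If $X'$ is the matrix of the rows of $X_N$ that were kept, then, since the added rows have norm $1$,
\[
\det(X_N^*X_N+\eta^2)\ge\eta^{2d}\det(X'X'^*)\ge\eta^{2d}|\det V(\xi)|^2.
\]
The mean of $\log|w-w'|$ over pairs of points of the circle is $0$, and its mean over pairs in one arc is at most $\log(2\pi m/N)$.
Thus $\Eb\sum_{i\ne j}\log|\xi_i-\xi_j|\ge-N\log(2\pi m/N)$.
With~\eqref{eq:Vdet}, this gives
\[
N^{-1}\Eb\log\det(X_N^*X_N+\eta^2)\ge-2-\log(2\pi m)\ge-2\log L-C.
\]

\smallskip\noindent
{\em Upper bound.}
Assume $N\ge L^2$.
Let $F$ be the unitary matrix $V(\xi)$ formed from the $N$-th roots of unity.
Apply the Cauchy--Binet formula to the matrix obtained by stacking $X_N$ on $\eta F$.
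It gives
\begin{equation}\label{eq:CB}
\det(X_N^*X_N+\eta^2)\le4^N\max_\xi\,\eta^{2d}|\det V(\xi)|^2,
\end{equation}
where $\xi$ ranges over the configurations obtained from $\zeta$ by replacing some number $d=d(\xi)$ of its points by roots of unity.

For $y\ge1$ and $|w|=1$, consider the Poisson kernel and the smoothed discrepancy
\[
\mathsf P_y(w)=\sum_{m\in\Ints}e^{-|m|y/(2N)}w^m,\qquad g_y^\xi(w)=\sum_{i=1}^N\big(\mathsf P_y(w\bar\xi_i)-1\big).
\]
Their norms are taken with respect to normalized arc length.
For $r=e^{-1/N}$ and $|w|=1$ we have $r|1-w|^2\le|1-rw|^2$.
Insert this in~\eqref{eq:Vdet}, add and subtract the diagonal terms $\log(1-r)$, and expand the logarithm.
The result is
\begin{equation}\label{eq:energy}
\log|\det V(\xi)|^2\le CN-\sum_{m\ge1}\frac{r^m}m\Big|\sum_i\xi_i^m\Big|^2=CN-\frac1{2N}\int_1^\infty\|g_y^\xi\|_2^2\,dy.
\end{equation}

For real $f,g$ and $\Theta>0$ we have $f^2\ge g^2-\Theta^{-2}g^4-2\Theta|f-g|$, as one sees by treating $|g|\le\Theta$ and $|g|>\Theta$ separately.
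Since $\|g^\xi_y-g^\zeta_y\|_1\le2d$, it follows that
\[
\|g_y^\xi\|_2^2\ge\|g_y^\zeta\|_2^2-\Theta_y^{-2}\|g_y^\zeta\|_4^4-4d\,\Theta_y,\qquad\text{where }\Theta_y:=\tfrac14NL^{1/2}y^{-3/4}.
\]
Use this in~\eqref{eq:energy} for $1\le y\le L^2$, and discard the rest of the integral.
As $\int_1^{L^2}\Theta_y\,dy\le NL$, the last term contributes at most $2dL$, which is cancelled by the factor $\eta^{2d}$ in~\eqref{eq:CB}.
We obtain
\[
\log\det(X_N^*X_N+\eta^2)\le CN-\frac1{2N}\int_1^{L^2}\Big(\|g_y^\zeta\|_2^2-\Theta_y^{-2}\|g_y^\zeta\|_4^4\Big)\,dy.
\]
For $1\le y\le N$ we have $0\le\mathsf P_y\le CN/y$, and $g_y^\zeta(w)$ is a sum of $N$ independent centered variables.
Hence
\[
\Eb\|g_y^\zeta\|_2^2=\frac{2N}{e^{y/N}-1}\ge\frac{2N^2}y-N,\qquad\Eb\|g_y^\zeta\|_4^4\le\frac{CN^4}{y^2}.
\]
Taking expectations gives
\[
N^{-1}\Eb\log\det(X_N^*X_N+\eta^2)\le C-2\log L+\frac CL\int_1^{L^2}\frac{dy}{\sqrt y}.
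\]
The last term is bounded, and~\eqref{eq:logdet} follows.
\end{proof}

Combining this with~\eqref{eq:limitsmall} shows that the eigenvalues also crowd at the origin on a logarithmic scale.

\begin{prop}\label{prop:origin}
For $q>0$, the integral $\int\big|\log|w|\big|^q\,d\mu_X(w)$ is finite if and only if $q<1$.
Consequently, $\mu_X$ has no atoms and is not the uniform measure on a disc.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:edge},
\[
\int\log|w|\,d\mu_X(w)=\int\log s\,d\nu_X(s)=-\infty,
\]
so the integral diverges for $q\ge1$.

Let $|z|=e^{-u}$ with $u\ge2$, and let $K\ge2$.
For $t\ge2$, \eqref{eq:snumbers} and Proposition~\ref{prop:edge} give
\[
\nu_{X-z}\big([0,e^{-t}]\big)\le\nu_X\big([0,e^{-t}+e^{-u}]\big)\le\frac C{\min(t,u)}.
\]
By~\eqref{eq:limitsmall}, the same quantity is at most $C_K(u/t)^K$.
Use the first bound for $t\le u^{1+1/K}$ and the second for larger $t$.
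Since $\mu_X$ is carried by the unit disc, \eqref{eq:radial} yields
\[
u\,\mu_X\big(\{|w|\le e^{-u}\}\big)\le-U_X(z)\le\int_0^\infty\nu_{X-z}\big([0,e^{-t}]\big)\,dt\le C_K'u^{1/K}.
\]
As $K$ is arbitrary, the integral converges for every $q<1$.
In particular $\mu_X(\{0\})=0$, and rotation invariance excludes atoms elsewhere.
\end{proof}

We leave two questions open.

\begin{ques}
Is the support of $\mu_X$ the whole closed unit disc?
\end{ques}

\begin{ques}
Does Theorem~\ref{thm:main}(ii) hold with an arbitrary $P\in B\langle X,X^*\rangle$ in place of $aX+b$?
\end{ques}

\end{document}
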